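\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\ii\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\RF}{\omega_{\mathrm{RF}}}

\title{Weighted Jacobians on K\"ahler manifolds\\ and systolic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
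We give a short proof of the theorem of Sha and Wang that a compact K\"ahler manifold $(X,\omega)$ of positive scalar curvature and rational dimension $r$ satisfies $\min_XS(\omega)\cdot\sys_2(\omega)\le2\pi r(r+1)$, with equality exactly when the universal cover is the product of a suitably scaled Fubini--Study $\PP^r$ and a Ricci-flat manifold. The original proof resolves the maximal rationally connected fibration and constructs new metrics on the resolution by gluing. We work on $X$ with the given metric. The logarithm of a weighted Jacobian of the fibration extends to a quasi-plurisubharmonic function on $X$, and one integration by parts yields both the inequality and the splitting. The sharp bound for higher even systoles follows in the same way.
\end{abstract}
\tableofcontents

\section{Introduction}

The homological $k$-systole $\sys_k(g)$ of a closed Riemannian manifold $(M,g)$ is the infimum of the volumes of integral $k$-cycles that are nonzero in $H_k(M;\mathbb Z)$. Much of systolic geometry concerns upper bounds for such quantities in terms of volume \cite{Gro83}. For $k=2$ one can also ask for a bound in terms of scalar curvature. On a closed oriented three-manifold with $H_2\ne0$,
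\[
 \min_M\operatorname{scal}(g)\,\sys_2(g)\le8\pi .
\]
Bray--Brendle--Neves \cite{BBN10} treated the version for homotopically nontrivial spheres, and Stern \cite{Ste22} proved the homological version by integrating a Bochner formula over the level sets of a harmonic map. In higher dimensions there is no general bound, as one sees on $S^2\times S^3$ with a large first factor.

K\"ahler metrics do satisfy such a bound. Write $S(\omega)=\frac12\operatorname{scal}(g_\omega)$, and normalize the Fubini--Study metric $\FS$ on $\PP^r$ so that lines have area one; then $S(\FS)=2\pi r(r+1)$. Sha \cite{Sha26} found the optimal constants for K\"ahler surfaces of positive scalar curvature (PSC), and adapted Stern's method to ruled surfaces. Tsiamis \cite{Tsi26} proved $\min_XS(\omega)\sys_2(\omega)\le2\pi n(n+1)$ in every complex dimension $n$. Sha and Wang then showed that $n$ can be replaced by the \emph{rational dimension} of $X$, the dimension of a general fibre of its maximal rationally connected (MRC) fibration.

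\begin{theorem}[{\cite[Theorem 1.1]{SW26}}]\label{thm:main}
Suppose that $(X^n,\omega)$ is a compact K\"ahler manifold of rational dimension $r$ with $S(\omega)>0$, and put $\sigma=\sys_2(\omega)$. Then
\begin{equation}\label{eq:main}
 \min_XS(\omega)\cdot\sigma\le2\pi r(r+1).
\end{equation}
The two sides are equal exactly when the universal cover splits holomorphically and isometrically as
\begin{equation}\label{eq:split}
 (\widetilde X,\widetilde\omega)\cong(\PP^r,\sigma\FS)\times(Y^{n-r},\RF)
\end{equation}
with $\RF$ Ricci-flat. In that case a rational curve in $X$ has area $\sigma$.
\end{theorem}

The difficulty is that the MRC fibration is only meromorphic. Sha and Wang make it holomorphic by blowing up $X$. They then prove, by a gluing construction, that the blow-up carries K\"ahler metrics whose scalar curvatures approximate $S(\omega)$ uniformly; see also Miao--Yang \cite{MY26}. Their level-set argument on the blow-up uses Demailly's regularization, a further resolution of singularities and logarithmic cutoffs. The equality case requires a diagonal limit in the two approximations.

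The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these steps. The blow-up theorem is of independent interest, and we neither use nor reprove it. Instead we prove the following comparison directly on $X$. Here $\overline S$ denotes the mean value of the scalar curvature.

\begin{theorem}\label{thm:comparison}
Let $(X,\omega)$ be a compact K\"ahler manifold, and let $f:X\dashrightarrow Z$ be an almost holomorphic fibration onto a compact complex manifold with $K_Z$ pseudo-effective. Let $F$ be a general fibre and $\omega_F=\omega|_F$. Then
\begin{equation}\label{eq:comparison}
 \min_XS(\omega)\le\overline S(\omega_F).
\end{equation}
Equality holds if and only if $S(\omega_F)$ is constant and $(\widetilde X,\widetilde\omega)\cong(\widetilde F,\widetilde\omega_F)\times(Y,\RF)$ with $\RF$ Ricci-flat.
\end{theorem}

We now describe the proof. A semipositively curved singular metric on $K_Z$ is a volume form on $Z$ with plurisubharmonic (psh) logarithmic density. Let $e^v$ be the Jacobian of $f$ with respect to this volume form, and let $\rho$ be the trace of $\Ric(\omega)$ along the fibres. Where $f$ is a submersion, the Bochner formula gives
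\[
 \Delta v\ge S(\omega)-\rho .
\]
The indeterminacy locus has codimension at least two, so $v$ extends across it as a quasi-psh function, and the inequality holds on all of $X$ in the sense of distributions. Multiplying by $e^v$ and integrating gives $\int S(\omega)e^v\le\int\rho\,e^v$. By Fubini's theorem, the right side is $\overline S(\omega_F)\int e^v$. If equality holds in \eqref{eq:comparison}, then $v$ is constant, and the Bochner formula shows that the vertical distribution is parallel. Theorem~\ref{thm:main} follows by bounding $\overline S(\omega_F)$ with Mori's cone theorem.

Theorem~\ref{thm:comparison} also gives the estimate of Sha and Wang for higher systoles.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{SW26}}]\label{thm:even}
Suppose that $(X,\omega)$ is a compact PSC K\"ahler manifold with an almost holomorphic fibration onto a non-uniruled normal compact K\"ahler space, whose general fibre is $\PP^r$. Let $a$ be the area of a line in that fibre. For $1\le q\le r$,
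\begin{equation}\label{eq:even}
 \min_XS(\omega)\cdot\bigl(q!\,\sys_{2q}(\omega)\bigr)^{1/q}\le2\pi r(r+1).
\end{equation}
The two sides are equal exactly when $(\widetilde X,\widetilde\omega)\cong(\PP^r,a\FS)\times(Y,\RF)$ with $\RF$ Ricci-flat and a linear $\PP^q$ in a general fibre has volume $\sys_{2q}(\omega)$.
\end{theorem}

The factor $q!$ appears because we use the Riemannian volume $\int\omega^q/q!$ of a complex $q$-fold. It disappears if this volume is counted as $\int\omega^q$, as in the equality case of \cite{SW26}.

\paragraph{Relation to earlier work.}
The weighted Jacobian, the fibrewise use of the Chern--Weil formula and the extension of the parallel projection are taken from \cite{SW26}, where \eqref{eq:comparison} is implicit. Lemma~\ref{lem:fibre} is \cite[Lemma 5.2]{SW26}, and is close to the bound of \cite{Tsi26}.

Applying Bochner formulas to $f^*K_Z$ on $X$ itself is a known technique in the study of semipositive curvature; see Heier--Wong \cite{HW20}, Matsumura \cite{Mat22} and, for integration against singular weights, Demailly \cite{Dem02}. The closest work is that of Zhang and Zhang \cite{ZZ25}. They extend the weight across the indeterminacy locus by the Grauert--Remmert theorem, prove an integral inequality for it, and deduce splitting theorems under partial semipositivity of the curvature.

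Our contribution is to combine this technique with fibre integration, which makes the blow-up unnecessary, and to handle the singular weight and the equality case together by smoothing a scalar inequality with the heat kernel. All of these steps are proved below. The substantial results that we quote are the existence of the MRC fibration, Ou's uniruledness criterion, the cone theorem, and the theorems of Cho--Miyaoka--Shepherd-Barron and Bando--Mabuchi. Each of them is also an input to \cite{SW26}.

\paragraph{Organization of the paper.}
Section~\ref{sec:weighted} introduces the weighted Jacobian and proves \eqref{eq:comparison}. Section~\ref{sec:systolic} deduces the two systolic inequalities and ends with the equality case.

\section{The weighted inequality for meromorphic fibrations}\label{sec:weighted}

All manifolds are connected. On a compact K\"ahler manifold $(X^n,\omega)$ we write $dV=\omega^n/n!$, $\Delta=\tr_\omega\ddbar$ and $S=S(\omega)=\tr_\omega\Ric(\omega)$. For a compact K\"ahler manifold $(F^r,\omega_F)$, the Chern--Weil formula reads
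\begin{equation}\label{eq:CW}
 \overline S(\omega_F)=2\pi r\,\frac{c_1(F)\cdot[\omega_F]^{r-1}}{[\omega_F]^r},
\end{equation}
and we set $\overline S=0$ when $F$ is a point.

\subsection{Almost holomorphic fibrations and the weighted Jacobian}

Let $f:X^n\dashrightarrow Z^m$ be as in Theorem~\ref{thm:comparison}, and put $r=n-m$. Thus $f$ is a meromorphic map, and there are dense Zariski open sets $X^\circ\subset X$ and $Z^\circ\subset Z$ such that $f:X^\circ\to Z^\circ$ is holomorphic, proper and surjective, with connected fibres. After shrinking $Z^\circ$, we assume that this map is a submersion. We write $F_z$ for its fibres and $\omega_z=\omega|_{F_z}$. Like every meromorphic map from a manifold to a compact space, $f$ is holomorphic outside an analytic set $I\subset X$ of codimension at least two. The cases $m=0$ and $r=0$ are allowed.

The fibres $F_z$ are homologous in $X$. Their normal bundles are trivial, so $c_1(F_z)=c_1(X)|_{F_z}$. By \eqref{eq:CW}, the number $\overline S(\omega_z)$ is independent of $z\in Z^\circ$, and we denote it by $\overline S_F$.

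At a point of $X^\circ$, choose a unitary frame $e_1,\dots,e_n$ of $T^{1,0}X$ whose first $r$ vectors span $V=\ker df$. Let $\theta^1,\dots,\theta^n$ be the dual frame, write $\Ric(\omega)=\ii\sum R_{j\bar k}\,\theta^j\wedge\bar\theta^k$, and define
\[
 \rho=\sum_{j\le r}R_{j\bar j}.
\]
This function is smooth on $X^\circ$. It is bounded because $\Ric(\omega)$ is bounded on $X$, and so it defines an element of $L^\infty(X)$.

Since $K_Z$ is pseudo-effective, it has a singular Hermitian metric given in each holomorphic chart by $|dz^1\wedge\dots\wedge dz^m|^2=e^{-\varphi}$, where $\varphi\not\equiv-\infty$ is psh. Then
\[
 \nu=e^{\varphi}\prod_{b=1}^m\ii\,dz^b\wedge d\bar z^b
\]
is a globally defined measure on $Z$ with $0<\nu(Z)<\infty$. On $X\setminus I$ we set, locally,
\begin{equation}\label{eq:v}
 s=f^*(dz^1\wedge\dots\wedge dz^m),\qquad v=\varphi\circ f+\log|s|_\omega^2 .
\end{equation}
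A change of chart alters the two terms of $v$ by opposite amounts. Hence $v:X\setminus I\to[-\infty,\infty)$ is well defined. We call $e^v$ the \emph{weighted Jacobian} of $f$.

\begin{lemma}\label{lem:fubini}
We have $0<\int_Xe^v\,dV<\infty$ and
\[
 \int_X\rho\,e^v\,dV=\overline S_F\int_Xe^v\,dV .
\]
\end{lemma}

\begin{proof}
On $X^\circ$, the form $s$ is a nonzero multiple of $\theta^{r+1}\wedge\dots\wedge\theta^n$. Thus $f^*\nu=e^v\prod_{j>r}\ii\,\theta^j\wedge\bar\theta^j$, and $e^v\,dV=(\omega^r/r!)\wedge f^*\nu$. The set $X\setminus X^\circ$ has measure zero, so Fubini's theorem gives
\[
 \int_X\Phi\,e^v\,dV=\frac1{r!}\int_{Z^\circ}\Bigl(\int_{F_z}\Phi\,\omega_z^r\Bigr)\,\nu
\]
for every bounded measurable $\Phi$. The choice $\Phi=1$ proves the first claim. Next, $\rho\,\omega_z^r=r\Ric(\omega)|_{F_z}\wedge\omega_z^{r-1}$, and $\Ric(\omega)|_{F_z}$ represents $2\pi c_1(F_z)$. By \eqref{eq:CW}, the mean value of $\rho$ on every fibre is $\overline S_F$. The choice $\Phi=\rho$ now proves the second claim.
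\end{proof}

Let $\nabla$ be the Chern connection on holomorphic $m$-forms, and let $\perp$ denote the component orthogonal to $s$. On $X^\circ$, put
\[
 B=|s|^{-2}\sum_{j=1}^n\bigl|(\nabla_{e_j}s)^\perp\bigr|^2\ge0 .
\]
We shall use the theorem of Grauert and Remmert \cite{GR56}: a psh function on the complement of an analytic set of codimension at least two in a complex manifold has a unique psh extension to the whole manifold.

\begin{lemma}\label{lem:bochner}
The function $v$ is integrable and bounded above. In the sense of distributions,
\begin{align}
 \Delta v&=S-\rho+B+\Delta(\varphi\circ f)&&\text{on }X^\circ,\label{eq:bochner}\\
 \Delta v&\ge S-\rho&&\text{on }X.\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
Let $\Theta$ be the curvature of $\nabla$. Since $s$ is holomorphic, wherever $s\neq0$ we have the standard identity
\begin{equation}\label{eq:PL}
 \partial\bar\partial\log|s|^2(\xi,\bar\xi)
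 =\frac{|(\nabla_\xi s)^\perp|^2-\langle\Theta(\xi,\bar\xi)s,s\rangle}{|s|^2},
 \qquad\xi\in T^{1,0}X .
\end{equation}
Because $\omega$ is K\"ahler, the trace of the curvature of $T^{1,0}X$ over its form indices is the Ricci endomorphism. On $X^\circ$, where $s$ is a multiple of $\theta^{r+1}\wedge\dots\wedge\theta^n$, this gives
\[
 -\sum_{j=1}^n\langle\Theta(e_j,\bar e_j)s,s\rangle=|s|^2\sum_{j>r}R_{j\bar j}=|s|^2(S-\rho).
\]
Taking the trace of \eqref{eq:PL} proves \eqref{eq:bochner}.

The tensor $\Theta$ is smooth on the compact manifold $X$. By \eqref{eq:PL}, there is a constant $C$ depending only on $\omega$ such that $\ddbar\log|s|^2\ge-C\omega$ wherever $s\ne0$. Let $U\subset X$ be a coordinate ball on which $\omega=\ddbar p$. Each of the locally defined functions $\log|s|^2+Cp$ is psh off the zeros of $s$. It is also psh across these zeros, since it tends to $-\infty$ there. As $\varphi\circ f$ is psh, $v+Cp$ is psh on $U\setminus I$. It is not identically $-\infty$, because $f$ is a submersion on $U\cap X^\circ$. By the Grauert--Remmert theorem it extends to a psh function on $U$.

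Consequently $v$ is integrable and bounded above on $X$, and $\Delta v+nC\,dV$ is a nonnegative measure. Since $X\setminus X^\circ$ has volume zero, the restriction of the measure $\Delta v$ to this set is nonnegative. Its restriction to $X^\circ$ is at least $(S-\rho)\,dV$, because the last two terms in \eqref{eq:bochner} are nonnegative. Adding the two restrictions proves \eqref{eq:global}.
\end{proof}

\subsection{The weighted inequality on the total space}

It remains to test \eqref{eq:global} against $e^v$. The next lemma justifies this and also identifies the equality case.

\begin{lemma}\label{lem:heat}
Let $u\in L^1(X)$ be bounded above and let $h\in L^\infty(X)$. If $\Delta u\ge h$ in the sense of distributions, then
\[
 \int_Xh\,e^u\,dV\le0 .
\]
If the integral vanishes, then $u$ is constant and $h=0$ almost everywhere.
\end{lemma}

\begin{proof}
For $t>0$, consider the smooth functions $u_t=e^{t\Delta}u$, $h_t=e^{t\Delta}h$ and $w_t=e^{u_t/2}$. The heat kernel is positive with total mass one, and $e^{t\Delta}$ commutes with $\Delta$. Hence $\Delta u_t\ge h_t$, and $w_t$ and $h_t$ are bounded uniformly in $t$. Integration by parts and the Poincar\'e inequality give
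\begin{equation}\label{eq:heat}
 \int_Xh_tw_t^2\,dV\le\int_Xe^{u_t}\Delta u_t\,dV
 =-4\int_X|\partial w_t|^2\,dV
 \le-c\int_X(w_t-\overline w_t)^2\,dV,
\end{equation}
where the bar denotes the mean value and $c>0$ depends only on $\omega$. As $t\to0$ we have $u_t\to u$ and $h_t\to h$ in $L^1$, and so almost everywhere along a sequence. By dominated convergence, with $w=e^{u/2}$,
\[
 \int_Xh\,e^u\,dV\le-c\int_X(w-\overline w)^2\,dV\le0 .
\]
If the left side is zero, then $u$ is almost everywhere constant. In that case $h\le\Delta u=0$ and $\int_Xh\,dV=0$, so $h=0$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop:weighted}
We have $\min_XS\le\overline S_F$. If equality holds, then $S$ is constant, $v$ is almost everywhere constant, and $\rho=S$ on $X^\circ$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bochner}, we may apply Lemma~\ref{lem:heat} with $u=v$ and $h=S-\rho$. Together with Lemma~\ref{lem:fubini}, it gives
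\begin{equation}\label{eq:weighted}
 \int_X(S-\overline S_F)\,e^v\,dV=\int_X(S-\rho)\,e^v\,dV\le0 .
\end{equation}
Since $e^v>0$ almost everywhere, $\min_XS\le\overline S_F$. If $\min_XS=\overline S_F$, then the first integrand is nonnegative. Hence $S\equiv\overline S_F$ and both integrals vanish. The remaining assertions follow from the equality case of Lemma~\ref{lem:heat}.
\end{proof}

\begin{remark}
The weight cannot be dropped from \eqref{eq:weighted}. Let $L$ be an ample line bundle on an abelian surface, let $X=\PP(L\oplus L^{-1})$, and let $\zeta$ be the tautological class. Then $c_1(X)=2\zeta$ and $\zeta^2=c_1(L)^2$. For $t>1$ the class $\zeta+tc_1(L)$ is K\"ahler, and \eqref{eq:CW} shows that its mean scalar curvature is $4\pi(3+3t^2)/(1+3t^2)$. This exceeds $\overline S_F=4\pi$.
\end{remark}

\begin{remark}
Let $\lambda\ge\min_XS$ be the lowest eigenvalue of $-4\Delta+S$, which is half of Perelman's invariant \cite{Per02}. With $u=v$ and $h=S-\rho$, formula \eqref{eq:heat} gives
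\[
 \lambda\int_Xw_t^2\,dV\le\int_X\bigl(4|\partial w_t|^2+Sw_t^2\bigr)\,dV\le\int_X(S-h_t)\,w_t^2\,dV .
\]
Letting $t\to0$ and using Lemma~\ref{lem:fubini}, we obtain $\lambda\le\overline S_F$. The proofs below therefore give the inequalities \eqref{eq:main} and \eqref{eq:even} with $\lambda$ in place of $\min_XS$, assuming only $\lambda>0$.
\end{remark}

\section{Systolic bounds for PSC K\"ahler manifolds}\label{sec:systolic}

We now apply Proposition~\ref{prop:weighted}. The equality cases use Corollary~\ref{cor:projective}, which is proved in Section~\ref{sec:rigidity} independently of the two systolic theorems.

\subsection{The MRC fibration and rational curves}

We use the following results from birational geometry.

\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:mrc} Every compact K\"ahler manifold $X$ has an MRC fibration $f:X\dashrightarrow Z$. It is an almost holomorphic fibration whose general fibre is rationally connected, and $Z$ can be chosen to be a non-uniruled compact K\"ahler manifold \cite{Cam81,Cam04,KMM92,GHS03}; see also \cite[Section 2.2]{ZZ25}.

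\item\label{it:ou} A compact K\"ahler manifold that is not uniruled has pseudo-effective canonical bundle. This is Ou's theorem \cite[Theorem 1.1]{Ou25}; the projective case is in \cite{BDPP13}.

\item\label{it:proj} A rationally connected compact K\"ahler manifold $F$ is projective and has $H^{2,0}(F)=0$ \cite{Cam81}, \cite[Chapter IV.3]{Kol96}. In particular, $H^2(F;\mathbb R)$ is spanned by divisor classes.

\item\label{it:cone} On a projective manifold $F^r$, the closed cone of curves is generated by its part on which $K_F\ge0$ and by rational curves $C$ with $0<-K_F\cdot C\le r+1$ \cite{Mor82}.

\item\label{it:cmsb} If $F^r$ is a Fano manifold and $-K_F\cdot C\ge r+1$ for every rational curve $C\subset F$, then $F\cong\PP^r$ \cite{CMSB02}.
\end{enumerate}

\subsection{The even-dimensional systoles}

When the fibre is projective space, $\overline S_F$ is explicit.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
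Replace the base by a K\"ahler resolution. It is still not uniruled, so its canonical bundle is pseudo-effective by \ref{it:ou}. By \eqref{eq:CW}, $\overline S_F=2\pi r(r+1)/a$, and Proposition~\ref{prop:weighted} gives
\[
 \min_XS\cdot a\le2\pi r(r+1).
\]
A linear $\PP^q$ in a general fibre has volume $a^q/q!$. It is nonzero in the homology of $X$, because it pairs positively with $[\omega]^q$. Therefore $q!\,\sys_{2q}(\omega)\le a^q$, which proves \eqref{eq:even}.

If equality holds in \eqref{eq:even}, then both of these inequalities are equalities. The first gives the splitting by Corollary~\ref{cor:projective}, and the second says that $\PP^q$ realizes the systole. Conversely, these two conditions give $S\equiv2\pi r(r+1)/a$ and $q!\,\sys_{2q}(\omega)=a^q$.
\end{proof}

\subsection{The \texorpdfstring{$2$}{2}-systole and the rationally connected fibre}

For a general rationally connected fibre, the cone theorem replaces the explicit computation.

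\begin{lemma}\label{lem:fibre}
Let $(F^r,\omega_F)$ be a rationally connected compact K\"ahler manifold with $r\ge1$. Suppose that every rational curve in $F$ has area at least $\sigma>0$. Then
\[
 \overline S(\omega_F)\cdot\sigma\le2\pi r(r+1).
\]
If equality holds, then $F\cong\PP^r$ and its lines have area $\sigma$.
\end{lemma}

\begin{proof}
Put $\alpha=[\omega_F]$ and
\[
 D=\frac{r+1}{\sigma}\,\alpha-c_1(F).
\]
By \ref{it:proj}, $F$ is projective and $D$ is a real divisor class. It is nonnegative on the part of the cone of curves where $K_F\ge0$. On a rational curve $C$ with $-K_F\cdot C\le r+1$, it is nonnegative because $\alpha\cdot C\ge\sigma$. Thus $D$ is nef by \ref{it:cone}. By Kleiman's criterion, $D=\lim_k[\beta_k]$ for some K\"ahler forms $\beta_k$. Hence $D\cdot\alpha^{r-1}\ge0$, and by \eqref{eq:CW} this is the required inequality.

If equality holds, then $\int_F\beta_k\wedge\omega_F^{r-1}\to0$. The forms $\beta_k$ are positive, so they tend to zero in $L^1$, and $D=0$. Thus $c_1(F)=(r+1)\alpha/\sigma$. It follows that $F$ is Fano and that $-K_F\cdot C\ge r+1$ for every rational curve $C$. By \ref{it:cmsb}, $F\cong\PP^r$. A line has anticanonical degree $r+1$, so its area is $\sigma$.
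\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{it:mrc} and \ref{it:ou}, Proposition~\ref{prop:weighted} applies to the MRC fibration of $X$. Let $F$ be a general fibre. Then $\overline S_F\ge\min_XS>0$, so $r\ge1$.

A rational curve $C\subset F$ has area $\int_C\omega>0$. It is therefore nonzero in $H_2(X;\mathbb Z)$, and its area is at least $\sigma$. In particular $\sigma$ is finite. We may assume $\sigma>0$, since otherwise there is nothing to prove. Proposition~\ref{prop:weighted} and Lemma~\ref{lem:fibre} now give
\[
 \min_XS\cdot\sigma\le\overline S_F\cdot\sigma\le2\pi r(r+1),
\]
which is \eqref{eq:main}.

Suppose that equality holds in \eqref{eq:main}. Then both inequalities above are equalities. By Lemma~\ref{lem:fibre}, $F\cong\PP^r$, and a line in $F$ is a rational curve of area $\sigma$. Since $\min_XS=\overline S_F$, Corollary~\ref{cor:projective} gives \eqref{eq:split}. Conversely, \eqref{eq:split} implies $S\equiv2\pi r(r+1)/\sigma$, so that equality holds.
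\end{proof}

\subsection{The equality case}\label{sec:rigidity}

We return to the setting and notation of Section~\ref{sec:weighted}.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The inequality is Proposition~\ref{prop:weighted}. If the universal cover splits as stated and $S(\omega_F)$ is constant, then $S\equiv\overline S_F$.

Conversely, suppose that $\min_XS=\overline S_F$. By Proposition~\ref{prop:weighted}, $S$ and $v$ are constant and $\rho=S$. Hence \eqref{eq:bochner} reduces to $B+\Delta(\varphi\circ f)=0$ on $X^\circ$. Both terms are nonnegative, so both vanish. A psh function with zero Laplacian is pluriharmonic, and so \eqref{eq:v} gives
\begin{equation}\label{eq:vanishing}
 B=0,\qquad\ddbar\log|s|^2=0\qquad\text{on }X^\circ .
\end{equation}

Since $s$ is holomorphic, $B=0$ says that the line spanned by $s$ is parallel. Therefore $V=\{\xi:\iota_\xi s=0\}$ is parallel on $X^\circ$, and so is the orthogonal projection $P$ of $T^{1,0}X$ onto $V$. A parallel endomorphism is holomorphic, and $P$ is bounded. By the Riemann extension theorem, $P$ extends holomorphically to $X$. By continuity, the extension is a parallel orthogonal projection of rank $r$. The de Rham decomposition theorem now gives a holomorphic isometry
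\[
 (\widetilde X,\widetilde\omega)\cong(M^r,\omega_M)\times(Y^m,\omega_Y),
\]
where the factors are complete and simply connected, and are tangent to the lifts of $\operatorname{im}P$ and $\ker P$, respectively.

Any fibre $F=F_z$ with $z\in Z^\circ$ is a compact connected integral manifold of $\operatorname{im}P$, and hence a whole leaf. So some slice $M\times\{y\}$ maps onto $F$ by a holomorphic local isometry. This map is a covering because $M$ is complete. Thus $(M,\omega_M)\cong(\widetilde F,\widetilde\omega_F)$.

Over $X^\circ$, the form $s$ vanishes on $\operatorname{im}P$ and has no zeros. It therefore lifts to a local holomorphic frame of $\operatorname{pr}_Y^*K_Y$, and by \eqref{eq:vanishing},
\[
 \operatorname{pr}_Y^*\Ric(\omega_Y)=\ddbar\log|s|^2=0 .
\]
As $X^\circ$ is dense, $\omega_Y$ is Ricci-flat. It follows that $S(\omega_M)=S$, which is constant.
\end{proof}

\begin{corollary}\label{cor:projective}
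Suppose that equality holds in \eqref{eq:comparison}, that $F\cong\PP^r$, and that lines in $F$ have area $a$. Then $(\widetilde X,\widetilde\omega)\cong(\PP^r,a\FS)\times(Y,\RF)$ with $\RF$ Ricci-flat.
\end{corollary}

\begin{proof}
Since $\PP^r$ is simply connected, Theorem~\ref{thm:comparison} gives a splitting with first factor $(F,\omega_F)$, and $S(\omega_F)$ is constant. The closed form $\Ric(\omega_F)$ then has constant trace, so it is harmonic. It is cohomologous to the harmonic form $2\pi(r+1)\omega_F/a$, and hence equal to it. K\"ahler--Einstein metrics in a given class on a Fano manifold are unique up to automorphisms \cite{BM87}. Therefore $(F,\omega_F)\cong(\PP^r,a\FS)$.
\end{proof}

\end{document}
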